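\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\aaa}{\mathfrak{a}^*}
\newcommand{\ttt}{\mathfrak{t}^*}
\newcommand{\co}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Fl}{\mathcal{B}}
\newcommand{\Dt}{\widetilde{\mathcal{D}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Dist}{\mathrm{Dist}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\title{Extremal products on spherical varieties\\ and equations of wonderful compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

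\begin{document}

\maketitle

\begin{abstract}
Hivert showed in \cite{Hi} that the wonderful compactification of a symmetric space of maximal rank is a linear section of a grassmannian. The coordinate ring of this embedding, like that of any equivariant embedding, is governed by the products $V_\lambda V_\mu$ of simple modules of functions. We find the extremal components of these products on every spherical variety: for $w$ in the little Weyl group, $V_{\lambda+w\mu}$ lies in $V_\lambda V_\mu$ as soon as it lies in the coordinate ring. This extends the theorem of Parthasarathy, Ranga Rao and Varadarajan to spherical varieties. We deduce an exact Pieri rule on complete symmetric varieties and the list of all invariant ideals of a normal affine symmetric variety. We also show that, for every symmetric space, the ring of sections of the grassmannian embedding is generated in degree at most one as a module over the Pl\"ucker coordinates.
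\end{abstract}
\bigskip

\section{Introduction}

All groups and varieties below are complex. Let $G$ be a connected reductive group with Lie algebra $\g$, let $B\supset T$ be a Borel subgroup and a maximal torus, and let $W$ be the Weyl group. We fix a $W$-invariant scalar product on the real span of the weights. We write $\rho$ for the half sum of the positive roots, and we put $w\cdot\lambda=w(\lambda+\rho)-\rho$.

If $G$ is semisimple adjoint and $\theta$ is an involution of $G$, the wonderful compactification $\bar X$ of $G/G^\theta$ is the closure of the orbit of $\g^\theta$ in $\Gr(\dim\g^\theta,\g)$, see \cite{CP}. In maximal rank, Hivert \cite{Hi} proved that $\bar X$ is cut out in the grassmannian by linear forms, and he found its linear span for $\mathfrak{sl}(3)$ and $\mathfrak{sp}(4)$. The next questions concern the forms of higher degree, the other projective embeddings and the equations of the invariant subschemes. All of them depend on the way simple modules of sections multiply, and the natural setting for this problem is that of spherical varieties.

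\medskip

So let $X=G/H$ be a quasi-affine homogeneous space such that $BH$ is open in $G$. The group $H$ need not be reductive or connected. Line bundles on projective varieties are included by passing to a cone (Section \ref{sec:eq}). The ring $\co[X]$ is a direct sum $\bigoplus_{\lambda\in\Gamma}V_\lambda$ of pairwise distinct simple modules, indexed by their highest weights. We put $\Xi=\Z\Gamma$ and $\aaa=\Xi\otimes\co\subset\ttt$. By the work of Brion and Knop \cite{Br90,Kn1,Kn2,Kn3}, there is a subgroup $W_X$ of $W$, the \textit{little Weyl group}, with the following properties.
\begin{enumerate}
\item[1.] It preserves $\Xi$ and the affine space $\rho+\aaa$.
\item[2.] It acts faithfully on $\aaa$ as a reflection group.
\item[3.] The differences $\lambda+\mu-\nu$, where $V_\nu\subset V_\lambda V_\mu$, span the same cone as a system $\Sigma$ of simple roots of $W_X$.
\end{enumerate}

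Which $V_\nu$ lie in $V_\lambda V_\mu$? When $X$ is a group, this is the decomposition of tensor products. In general, a component of the tensor product may be killed by the multiplication even if its weight is in $\Gamma$, and Bravi and Gandini \cite{BG} describe the problem as widely open. Our main result gives a polytope containing the answer and decides the question at all its vertices.

\begin{thm}\label{main}
Let $\lambda$, $\mu$, $\nu$ be in $\Gamma$.
\begin{enumerate}[(i)]
\item If $\nu-\lambda\in W_X\mu$, then $V_\nu\subset V_\lambda V_\mu$.
\item If $V_\nu\subset V_\lambda V_\mu$, then $\nu-\lambda$ lies in the convex hull of $W_X\mu$.
\end{enumerate}
\end{thm}

The main point is (i), where no weight is assumed to be large or generic. This matters for equations, which depend on the smallest weights.

Statement (i) has several antecedents. For a group, it follows from \cite{PRV}. For a symmetric space, the extreme coefficients in a product of spherical functions are expressed by the $c$-function of Harish-Chandra, see \cite{Vr}. For a multiplicity free linear action, Knop \cite{Kn4} has a Pieri formula. For the Gelfand pairs of linear and orthogonal groups, Kobayashi and Speh \cite{KS,Ko} study by explicit computation when a translated invariant form is non zero. For wonderful varieties, particular components have been found family by family: by Kannan \cite{Ka} for groups, by Chiriv\`\i\ and Maffei \cite{CM} for symmetric spaces, and by Bravi, Gandini and Maffei \cite{BGM} for model varieties and related ones, with a computer in the exceptional types. We know of no earlier result of this kind for arbitrary spherical varieties. Our proof uses no classification.

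\medskip

Theorem \ref{main} yields the smallest component of a product when $H$ is reductive (Corollary \ref{prv}), the invariant ideals of all normal affine symmetric varieties (Corollary \ref{ideals}), and an exact Pieri rule on complete symmetric varieties (Theorem \ref{pieri}). For the embedding studied by Hivert we obtain the following, in any rank.

\begin{thm}\label{plucker}
Let $\bar X\subset\Gr(\dim\g^\theta,\g)$ be the wonderful compactification of a symmetric space. For every $k\geq1$, the products of Pl\"ucker coordinates with sections of $\Or_{\bar X}(k)$ span $\HH^0(\Or_{\bar X}(k+1))$.
\end{thm}

Thus, if $I$ is the sheaf of ideals of $\bar X$ in the Pl\"ucker space, the module $\bigoplus_k\HH^1(I(k))$ is generated in degree one. It need not be zero: the embedding is not linearly normal for $\g_2$. We do not determine the non extremal components of $V_\lambda V_\mu$, and we do not settle whether ample line bundles are projectively normal on every wonderful variety.

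\medskip

Here is the idea of the proof of (i). The highest weight vectors $f_\lambda\in V_\lambda$ are values of a formal power $f^s$, $s\in\aaa$, which we view on the flag variety. The projection of $f_\mu\otimes f^s$ in the direction $w\mu$ is $a(s)f^{s+w\mu}$ for a rational function $a$, and we need $a(\lambda)\neq0$. We never compute $a$. A Bernstein--Sato equation shows that, if $a(\lambda)=0$, the projection already vanishes in a universal module generated by $f^s$. This module is symmetric under $W_X$ (Section \ref{sec:ann}). The symmetry turns the projection into an ordinary product of two functions, which is not zero (Section \ref{sec:ext}). Section \ref{sec:pol} proves (ii), Section \ref{sec:eq} treats wonderful varieties, and we close with examples.

\section{The annihilator of $f^s$}\label{sec:ann}

For $\lambda\in\Xi$, let $f_\lambda$ be the function on $BH$ given by $f_\lambda(bh)=\lambda(b)^{-1}$. It is regular on $G$ exactly when $\lambda\in\Gamma$, and then its left translates span $V_\lambda$. In Sections \ref{sec:ann} to \ref{sec:pol}, the enveloping algebra $U(\g)$ acts on functions on $G$ through \textit{right} translations.

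Let $\Fl=B\backslash G$ and let $\Fl^\circ=B\backslash BH$. For a weight $y$, let $\Or(y)$ be the sheaf on $\Fl$ of functions $\varphi$ with $\varphi(bg)=y(b)^{-1}\varphi(g)$. If $\lambda$ is dominant, $M_\lambda=\HH^0(\Fl,\Or(\lambda))$ is dual to the simple module $V(\lambda)$ of highest weight $\lambda$. For $\lambda\in\Gamma$, the vector $f_\lambda\in M_\lambda$ is fixed by $H$. We shall use the following criterion from \cite{CLM}.

\begin{lem}\label{criterion}
We have $V_\nu\subset V_\lambda V_\mu$ if and only if the submodule of $M_\mu\otimes M_\lambda$ generated by $f_\mu\otimes f_\lambda$ contains a copy of $M_\nu$.
\end{lem}

\begin{proof}
The space $V_\lambda$ consists of the functions $g\mapsto\langle\eta,gf_\lambda\rangle$ with $\eta\in M_\lambda^*$. So $V_\lambda V_\mu$ is the space of matrix coefficients of $f_\mu\otimes f_\lambda$, which is dual to the module generated by this vector.
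\end{proof}

Put $S=\co[\aaa]$. Choose a basis $(\varepsilon_i)$ of $\Xi$, write $s=\sum s_i\varepsilon_i$ for the variable point of $\aaa$, and consider the symbol $f^s=\prod f_{\varepsilon_i}^{s_i}$. The usual rules of differentiation make $(\co[\Fl^\circ]\otimes S)f^s$ a module over $U(\g)\otimes S$, in which $s$ can be specialized to any point of $\aaa$. We set
\[
Q=(U(\g)\otimes S)f^s\simeq(U(\g)\otimes S)/J ,
\]
where $J$ is the annihilator of $f^s$.

By property 1, the dot action of $W_X$ preserves $\aaa$. It is given there by $w\cdot s=w(s+\rho_X)-\rho_X$, where $\rho_X$ is the orthogonal projection of $\rho$. We let $W_X$ act on $S$ by the dot action, and we call $A$ the ring of invariants. We need two theorems of Knop.
\begin{enumerate}
\item[(K1)] For every $p\in A$, there is an invariant differential operator $D_p$ on $X$ which acts on each $V_\lambda$ by the scalar $p(\lambda)$. This is part of the Harish-Chandra isomorphism of \cite{Kn2}.
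\item[(K2)] For $g\in BH$ and $s\in\aaa$, define $\xi_{g,s}\in\h^\perp\subset\g^*$ by $\xi_{g,s}(x)=(xf^s/f^s)(g)$. The closure $C$ of the set of pairs $(\xi_{g,s},s)$ in $\h^\perp\times\aaa$ dominates $\h^\perp$, and it is stable under the linear action of $W_X$ on the second factor. Indeed, $C$ is the fibre over the base point of the closure of the polarized cotangent bundle, which is generically a Galois cover of $T^*X$ with group $W_X$, see \cite[\S3]{Kn1}.
\end{enumerate}

\begin{prop}\label{sym}
The left ideal $J$ is stable under the action of $W_X$ on the factor $S$.
\end{prop}

\begin{proof}
An element $u\in U(\g)$ defines the linear form $\varphi\mapsto(u\varphi)(1)$ on $\co[X]$. As $X$ is quasi-affine, this identifies $\Dist=U(\g)/U(\g)\h$ with the space of distributions supported at the base point. Its associated graded space is $\co[\h^\perp]$. Composition with the $D_p$ makes $\Dist$ an $A$-module. We show that $J$ is the kernel of the $W_X$-equivariant map
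\begin{equation}\label{map}
U(\g)\otimes S\longrightarrow\Dist\otimes_AS .
\end{equation}

The number $(uf_\lambda)(g)$ is the value of the distribution $u$ on a left translate of $f_\lambda$, and $\Gamma$ is Zariski dense in $\aaa$. So $\sum u_i\otimes q_i$ lies in $J$ if and only if, for every $\lambda\in\Gamma$, the distribution $\sum q_i(\lambda)u_i$ vanishes on $V_\lambda$. By (K1), this condition depends only on the image under \eqref{map}. In particular $J$ contains the kernel.

By Chevalley's theorem, $S$ has a homogeneous basis $(e_i)$, with $|W_X|$ elements, over the invariants of the linear action. The polynomials $e_i(s+\rho_X)$ are then a basis of $S$ over $A$. If $J$ is larger than the kernel, we obtain a non empty relation
\[
\sum_{i}e_i(s+\rho_X)\,u_if^s=0,
\]
where each $u_i$ which occurs has degree $m_i$ and has a symbol $\bar u_i$ which is non zero on $\h^\perp$. Now $(u_if^s/f^s)(g)$ is a polynomial in $s$ of degree at most $m_i$, and its part of degree $m_i$ is $\bar u_i(\xi_{g,s})$. Keeping only the indices for which $m_i+\deg e_i$ is maximal, we find
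\[
\sum\nolimits' \bar u_i(\xi)\,e_i(s)=0\qquad\text{for all }(\xi,s)\in C.
\]
The variety $C$ is irreducible and dominates both factors. By (K2), its fibre over a general $\xi\in\h^\perp$ contains a free orbit of $W_X$. The $e_i$ span the functions on such an orbit, so they are linearly independent on it. Hence $\bar u_i(\xi)=0$ for general $\xi$, a contradiction.
\end{proof}

For $\lambda\in\aaa$, let $J(\lambda)\subset U(\g)$ be the image of $J$ under $s\mapsto\lambda$. The fibre of the $S$-module $Q$ at $\lambda$ is $U(\g)/J(\lambda)$, and Proposition \ref{sym} gives
\begin{equation}\label{fibres}
J(w\cdot\lambda)=J(\lambda)\qquad(w\in W_X).
\end{equation}

\textit{Remark}. The ideal $J(\lambda)$ kills $f^\lambda$, but for $\lambda\in\Gamma$ it is in general much smaller than the annihilator of $f_\lambda$. So \eqref{fibres} says nothing directly about $M_\lambda$. The next section bridges this gap.

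\section{Extremal components of $V_\lambda V_\mu$}\label{sec:ext}

Let $N$ be the unipotent radical of $B$, and let $\Dt$ be the sheaf on $\Fl$ of $T$-invariant differential operators on $N\backslash G$. We recall from \cite[\S3.2]{BB2} the facts we need. The sheaf $\Dt$ contains $\co[\ttt]$ in its centre, normalized so as to act on $\Or(y)$ by evaluation at $y$. The algebra $\HH^0(\Dt)$ is generated by $\g$ and $\co[\ttt]$. An element $z$ of the centre of $U(\g)$ maps to a polynomial $\hat z\in\co[\ttt]$, and the polynomials so obtained are the invariants of the dot action of $W$. If $\cN$ is a $\Dt$-module, so is $\cN(y)=\Or(y)\otimes\cN$, and $z$ acts on it as the polynomial $\hat z(s+y)$ acts on the factor $\cN$.

\begin{defn}
Let $\lambda$ be a weight and let $R$ be the local ring of $\ttt$ at $\lambda$. A $\lambda$-module is a quasi-coherent $\Dt$-module on which the action of $\co[\ttt]$ extends to $R$.
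\end{defn}

The proof of Theorem \ref{main} (i) rests on three lemmas. The first two are the translation principle of Jantzen and Zuckerman and the vanishing theorem of Beilinson and Bernstein \cite{BB1}. We repeat the usual arguments, since we need them over $R$.

\begin{lem}\label{split}
Let $\mu$ be dominant and let $y\in W\mu$. Assume that no weight $y'\neq y$ of $V(\mu)$ satisfies $\lambda+y'\in W\cdot(\lambda+y)$. Choose a central $z$ with $\hat z(\lambda+y')\neq\hat z(\lambda+y)$ for all these $y'$, and put
\[
e=\prod_{y'\neq y}\frac{z-\hat z(s+y')}{\hat z(s+y)-\hat z(s+y')}\ \in\ U(\g)\otimes R,
\]
the weights being counted with multiplicity. For every $\lambda$-module $\cN$, the element $e$ acts on $M_\mu\otimes\cN$ as a projector. Its image is isomorphic to $\cN(y)$ as a sheaf of $U(\g)\otimes R$-modules, functorially in $\cN$.
\end{lem}

\begin{proof}
The bundle $M_\mu\otimes\Or$ has a $G$-stable filtration whose quotients are the $\Or(y')$, where $y'$ runs over the weights of $V(\mu)$. The weight $y$ occurs once. So $M_\mu\otimes\cN$ has a filtration with quotients $\cN(y')$, on which $z$ acts by $\hat z(s+y')$. It follows that $(z-\hat z(s+y))e$ acts by zero, hence that $e$ acts as a projector. It is the identity on $\cN(y)$ and zero on the other quotients.
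\end{proof}

From now on $\lambda\in\Gamma$. Let $S_\lambda$ be the local ring of $\aaa$ at $\lambda$, a quotient of $R$, and let $j$ be the inclusion of $\Fl^\circ$ in $\Fl$. Then $(j_*\Or\otimes S_\lambda)f^s$ is a $\lambda$-module. We call $\cQ$ the $\lambda$-submodule generated by $f^s$.

\begin{lem}\label{sections}
We have $\HH^0(\cQ)=Q\otimes_SS_\lambda$.
\end{lem}

\begin{proof}
We first check that $\HH^1(\cN)=0$ for every $\lambda$-module $\cN$. For $n\geq0$, the first step of the above filtration is an injection
\[
\cN\longrightarrow M_{2n\rho}\otimes\cN(2n\rho).
\]
It splits by Lemma \ref{split}, applied at $\lambda+2n\rho$ with $y=-2n\rho$. The hypothesis holds because $\lambda$ is the highest element of $W\cdot\lambda$. A class in $\HH^1(\cN)$ comes from a coherent subsheaf, so by Serre's theorem it dies under this injection for large $n$. Hence it is zero.

Apply this to the kernel of the surjection $\Dt\otimes_{\co[\ttt]}R\to\cQ$. We find that $\HH^0(\cQ)$ is generated by $f^s$ over $\HH^0(\Dt)$ and $R$, that is, over $U(\g)\otimes R$.
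\end{proof}

For $y\in\Xi$, we write $f^{s+y}=f_y\otimes f^s$. A priori this is a section of $\cQ(y)$ only over $\Fl^\circ$.

\begin{lem}\label{bs}
If $\nu=\lambda+y$ lies in $\Gamma$, then $f^{s+y}\in\HH^0(\cQ(y))$.
\end{lem}

\begin{proof}
We use the theorem of Sabbah and Gyoja \cite{Sa,Gy}; see \cite[\S1.2]{BVWZ} for the passage from the local statement to the algebraic one. If $\varphi_0,\dots,\varphi_r$ are non zero regular functions on a smooth irreducible affine variety, there is an identity
\begin{equation}\label{bseq}
b(\tau_0,\dots,\tau_r)\prod_i\varphi_i^{\tau_i}=\Theta\prod_i\varphi_i^{\tau_i+1},
\end{equation}
where $\Theta$ is a differential operator depending polynomially on the $\tau_i$, and $b$ is a product of affine forms with positive constant terms. In particular $b(0)\neq0$.

The lemma is local on $\Fl$. So we work on an affine open set over which $N\backslash G\to\Fl$ has a section. There all the $\Or(y)$ are trivialized, and $\Dt$ is the tensor product of the ordinary differential operators with $\co[\ttt]$. Choose a basis $\gamma_1,\dots,\gamma_r$ of $\aaa$ contained in $\Gamma$ and write $s=\lambda+\sum\tau_i\gamma_i$. The functions $\varphi_0=f_\lambda$, $\varphi_i=f_{\gamma_i}$ and $f_\nu$ are regular. With $\varphi^\tau=\prod_{i\geq1}\varphi_i^{\tau_i}$ we have
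\[
f^s=\varphi_0\,\varphi^\tau,\qquad f^{s+y}=f_\nu\,\varphi^\tau .
\]
Setting $\tau_0=0$ in \eqref{bseq} shows that $b(0,\tau)\varphi^\tau$ is a section of $\cQ$. Since $b(0,\tau)$ is a unit of $S_\lambda$, both $\varphi^\tau$ and $f_\nu\varphi^\tau$ are sections of $\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $y=\nu-\lambda=w\mu$, with $w\in W_X$. The weights $\lambda+\rho$ and $\nu+\rho$ are regular dominant. So for $v\neq1$ in $W$ we have
\[
|v\cdot\nu-\lambda|=|v(\nu+\rho)-(\lambda+\rho)|>|\nu-\lambda|=|\mu| ,
\]
and $v\cdot\nu-\lambda$ is not a weight of $V(\mu)$. Lemma \ref{split} therefore gives a projector $e$ and an isomorphism
\[
e\bigl(M_\mu\otimes\HH^0(\cQ)\bigr)\simeq\HH^0(\cQ(y)).
\]
The element $e(f_\mu\otimes f^s)$ is killed by $\h$, which spans the tangent spaces of $\Fl^\circ$. So it corresponds to $af^{s+y}$ for some $a\in S_\lambda$. By Lemma \ref{bs}, $f^{s+y}$ itself corresponds to an element $m$ of $M_\mu\otimes\HH^0(\cQ)$, and
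\begin{equation}\label{divisible}
e(f_\mu\otimes f^s)=a\,m .
\end{equation}

\textbf{The coefficient $a$ is a unit}. Put $\lambda'=w^{-1}\cdot\lambda\in\aaa$. By Lemma \ref{sections} and \eqref{fibres}, the fibre of $\HH^0(\cQ)$ at $\lambda$ is $U(\g)/J(\lambda')$. So there is a $\g$-linear map
\[
\HH^0(\cQ)\longrightarrow\co[\Fl^\circ]f^{\lambda'},\qquad q\,f^s\longmapsto q(\lambda)f^{\lambda'}\quad(q\in R).
\]
Tensor it with $M_\mu$ and multiply the functions. This gives a $\g$-linear map
\[
\Psi:M_\mu\otimes\HH^0(\cQ)\longrightarrow\co[\Fl^\circ]f^{\lambda'+\mu},
\]
which transforms the action of $q\in R$ into multiplication by $q(\lambda)$. Since $w\cdot(\lambda'+\mu)=\nu$, the element $z$ acts on the target by $\hat z(\nu)$. The formula for $e$ then shows that $\Psi\circ e=\Psi$. Applying $\Psi$ to \eqref{divisible}, we get
\[
f^{\lambda'+\mu}=a(\lambda)\,\Psi(m).
\]
Hence $a(\lambda)\neq0$.

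\textbf{Specialization}. Setting $s=\lambda$ defines a morphism of $\lambda$-modules $\cQ\to j_*j^*\Or(\lambda)$, which sends $f^s$ to $f_\lambda$. By functoriality in Lemma \ref{split}, the vector $e(f_\mu\otimes f_\lambda)$ corresponds under an isomorphism of $\g$-modules to $a(\lambda)f_\nu$. So it generates a copy of $M_\nu$. It lies in $U(\g)(f_\mu\otimes f_\lambda)$, and Lemma \ref{criterion} concludes the proof.
\end{proof}

\section{The polytope of $V_\lambda V_\mu$}\label{sec:pol}

From here on, \textit{dominant} refers to $W_X$ and $\Sigma$. By property 3, the elements of $\Sigma$ are non negative combinations of simple roots of $G$. So $\rho_X$ and the elements of $\Gamma$ are dominant.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Fix $\mu$, and let $\Omega$ be the set of weights of $V(\mu)$ which lie in $\Xi$. It is stable under $W_X$, and $V_\nu\subset V_\lambda V_\mu$ implies $\nu-\lambda\in\Omega$. Let $\Omega_0$ be the set of $y\in\Omega$ such that $V_{\lambda+y}\subset V_\lambda V_\mu$ for a set of $\lambda$ which is Zariski dense in $\aaa$.

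\textbf{General weights}. Some $\lambda\in\Gamma$ satisfies $\lambda+\Omega\subset\Gamma$. So we can choose a central $z$ such that the elements $\hat z(s+y)$ of $S$, for $y\in\Omega$, are pairwise distinct. Put
\[
\pi_y=\prod_{y'\in\Omega\smallsetminus\{y\}}\bigl(z-\hat z(s+y')\bigr).
\]
For $\lambda\in\Gamma$ outside a hypersurface, Lemma \ref{criterion} shows that $V_{\lambda+y}$ occurs in $V_\lambda V_\mu$ if and only if $\pi_y(f_\mu\otimes f^s)$ is non zero at $s=\lambda$. Hence $y\in\Omega_0$ if and only if $\pi_y(f_\mu\otimes f^s)\neq0$ in $M_\mu\otimes Q$. By Proposition \ref{sym}, the substitution $s\mapsto w^{-1}\cdot s$ in the coefficients defines a $\g$-linear automorphism of $Q$ which fixes $f^s$. It carries $\pi_y$ to $\pi_{wy}$. So $\Omega_0$ is stable under $W_X$. It is contained in $\mu-\R_{\geq0}\Sigma$ by property 3, hence in $\conv(W_X\mu)$.

\textbf{All weights}. There is a non zero $q\in A$ such that, when $q(\lambda)\neq0$, all highest weights of $V_\lambda V_\mu$ lie in $\lambda+\Omega_0$. For $p\in A$, write
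\[
\prod_{y\in\Omega_0}\bigl(x-p(s+y)\bigr)=\sum_kp_k(s)x^k .
\]
The $p_k$ are in $A$, because $\Omega_0$ is stable. For $\varphi\in V_\mu$, the differential operator $\Theta=\sum_kD_p^k\circ\varphi\circ D_{p_k}$ sends $\psi\in V_\lambda$ to $\prod_{y\in\Omega_0}(D_p-p(\lambda+y))(\varphi\psi)$. So $\Theta\circ D_q$ kills $\co[X]$. Since $X$ is quasi-affine and its ring of differential operators is a domain, $\Theta=0$.

Now let $V_\nu\subset V_\lambda V_\mu$, with $\lambda$ arbitrary. We have just shown that $\prod_{y\in\Omega_0}(p(\nu)-p(\lambda+y))=0$ for all $p\in A$. As $A$ separates orbits, there are $w\in W_X$ and $y\in\Omega_0$ with $w\cdot\nu=\lambda+y$. Put $x=w(\nu+\rho_X)$ and $x'=\lambda+\rho_X$, so that $x-x'=y\in\conv(W_X\mu)$. If $x$ is not dominant, take $\sigma\in\Sigma$ with $\langle x,\sigma^\vee\rangle<0$ and let $r_\sigma$ be its reflection. Since $x'$ is dominant, $r_\sigma x-x'$ lies on the segment from $x-x'$ to $r_\sigma(x-x')$. So we may replace $x$ by $r_\sigma x$. After finitely many steps $x=\nu+\rho_X$, and $\nu-\lambda\in\conv(W_X\mu)$.
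\end{proof}

Let $w_X$ be the longest element of $W_X$. When $X$ is a group, the module $V_\nu$ of the next corollary is the smallest component of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}.

\begin{cor}\label{prv}
Assume that $H$ is reductive. Let $\lambda,\mu\in\Gamma$ and let $\nu$ be the dominant element of $W_X(\lambda+w_X\mu)$. If $\nu\in\Gamma$, then $V_\nu\subset V_\lambda V_\mu$. Moreover $\nu\in\conv(W_X\nu')$ for every component $V_{\nu'}$ of $V_\lambda V_\mu$.
\end{cor}

\begin{proof}
The projection of $\co[X]$ on the constants puts each $V_\lambda$ in perfect duality with a summand $V_{\lambda^*}$. By Theorem \ref{main} (ii), $-\lambda^*\in\conv(W_X\lambda)$. This weight is antidominant and has the length of $\lambda$, so $\lambda^*=-w_X\lambda$.

The inclusions $V_{\nu'}\subset V_\lambda V_\mu$ and $V_{\lambda^*}\subset V_\mu V_{\nu'^*}$ are equivalent, since both say that $V_\lambda V_\mu V_{\nu'^*}$ contains the constants. Now $\lambda^*-\mu\in-W_X\nu$, and $W_X\nu'^*=-W_X\nu'$. So both claims follow from Theorem \ref{main}, applied to the second inclusion.
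\end{proof}

The next corollary lists the equations of all invariant subschemes of a normal affine symmetric variety. For the space of matrices, it is the classification of invariant ideals by Young diagrams due to De Concini, Eisenbud and Procesi \cite{DEP}.

\begin{cor}\label{ideals}
Let $Y$ be a normal affine $G$-variety whose open orbit $X$ is a symmetric space, and let $\Gamma_Y\subset\Gamma$ be the set of highest weights of $\co[Y]$. For $\lambda\in\Gamma_Y$, the ideal generated by $V_\lambda$ is the sum of the $V_\nu$ with $\nu\in\Gamma_Y$ and $\nu-\lambda\in W_X\Gamma_Y$. Hence $\bigoplus_{\lambda\in\Lambda}V_\lambda$ is an ideal if and only if $(\Lambda+W_X\Gamma_Y)\cap\Gamma_Y=\Lambda$.
\end{cor}

\begin{proof}
These $V_\nu$ lie in the ideal by Theorem \ref{main} (i). By \cite{Vu}, $\Gamma$ is the set of all dominant elements of $\Xi$. The subset $\Gamma_Y$ is defined by inequalities $v\geq0$, where $v$ runs over the valuations of the $G$-stable prime divisors, and each $v$ is non positive on $\Sigma$. So for $\mu\in\Gamma_Y$, the dominant points of $\conv(W_X\mu)\cap\Xi$ lie in $\Gamma_Y$. The converse inclusion now follows from Theorem \ref{main} (ii).
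\end{proof}

\section{Equations of $\bar X$}\label{sec:eq}

In this section $G$ is semisimple and simply connected, and $\bar X$ is a wonderful $G$-variety with open orbit $X$, not necessarily symmetric. We use the description of line bundles in \cite{Br07} and \cite[\S1]{BGM}. The group $\mathrm{Pic}\,\bar X$ is free on the set $\Delta$ of colors. We write $E_c$ for the coefficient of the color $c$ in a class $E$, and $\omega_E$ for the weight of $E$ on the closed orbit. The globally generated classes are those of $\N\Delta$. We identify the spherical roots $\sigma\in\Sigma$ with the classes of the boundary divisors, so that $\omega_\sigma=\sigma$. For $\gamma\in\N\Sigma$, let $t^\gamma$ be the corresponding invariant section. We write $E\leq L$ if $L-E\in\N\Sigma$. Then
\[
\HH^0(L)=\bigoplus_{E\in\N\Delta,\ E\leq L}t^{L-E}V_E ,
\]
where $V_E\subset\HH^0(E)$ is simple of highest weight $\omega_E$.

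Let $\hat X$ be the inverse image of $X$ in the universal torsor of $\bar X$. It is a quasi-affine spherical homogeneous space for the product of $G$ and a torus. Its ring of functions is the sum of the simple modules $t^\gamma V_E$, with $\gamma\in\Z\Sigma$ and $E\in\N\Delta$, and $t^\gamma V_E$ has highest weight $(\omega_E,E+\gamma)$. Its spherical roots are proportional to the $(\sigma,0)$, so its little Weyl group is $W_X$. Put $\langle E,\sigma^\vee\rangle=\langle\omega_E,\sigma^\vee\rangle$, an integer by property 1, and let $W_X$ act on $\mathrm{Pic}\,\bar X$ by
\[
r_\sigma E=E-\langle E,\sigma^\vee\rangle\sigma .
\]
Then $w(\omega_D,D)=(\omega_{wD},D)$. For $D\in\N\Delta$ we set
\[
\Pi(D)=\conv(W_XD)\cap(D+\Z\Sigma).
\]
Theorem \ref{main}, applied to $\hat X$, now reads as follows.

\begin{thm}\label{wonderful}
Let $\bar X$ be a wonderful variety and let $D,E,F\in\N\Delta$, with $F\leq D+E$. The inclusion $t^{D+E-F}V_F\subset V_EV_D$ holds if $F-E\in W_XD$, and it fails if $F-E\notin\Pi(D)$.
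\end{thm}

\textit{Remark}. If $\Pi(D)$ is a single orbit, this is the complete decomposition of $V_EV_D$ for every $E$.

\medskip

From now on $\bar X$ is the wonderful compactification of an adjoint symmetric space. The following facts are in \cite{CP} and \cite{CM}. The map $\omega$ is injective. The set $\Delta$ is partitioned into subsets $\Delta_\sigma$, $\sigma\in\Sigma$, with one or two elements. The integer $\langle c,\sigma^\vee\rangle$ is positive if $c\in\Delta_\sigma$, and zero otherwise. If $\Delta_\sigma=\{c,c'\}$, then $\gamma_c=\gamma_{c'}$ for all $\gamma\in\Z\Sigma$.

\begin{defn}
A class $D$ is balanced if $|D_c-D_{c'}|\leq1$ whenever $\Delta_\sigma=\{c,c'\}$.
\end{defn}

Colors are balanced. Subsets $\Delta_\sigma$ with two elements occur only for some hermitian spaces, and never in maximal rank; in all other cases every class is balanced.

\begin{thm}\label{pieri}
Let $D,E\in\N\Delta$, with $D$ balanced. Then
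\[
V_E\cdot\HH^0(D)=\bigoplus_{y\in\Pi(D),\ E+y\in\N\Delta}t^{D-y}\,V_{E+y}.
\]
\end{thm}

\begin{proof}
Every $y\in D+\Z\Sigma$ is balanced, so two of its coefficients in the same $\Delta_\sigma$ never have opposite signs. Hence $y$ is dominant if and only if $y\in\N\Delta$. It follows that $\Pi(D)$ is the union of the orbits $W_XD'$, with $D'\in\N\Delta$ and $D'\leq D$, and that it contains every such $\Pi(D')$. It remains to apply Theorem \ref{wonderful} to each summand $t^{D-D'}V_{D'}$ of $\HH^0(D)$.
\end{proof}

\textit{Remark}. This refines the theorem of Chiriv\`\i\ and Maffei \cite{CM}, according to which $\HH^0(L)\HH^0(D)=\HH^0(L+D)$ for $L,D\in\N\Delta$. To recover it, we may assume by induction that $D$ is a color. Let $F\in\N\Delta$ with $F\leq L+D$. Among the $y\in\Pi(D)$ with $F-y\leq L$, such as $y=D$, take a minimal one, and put $E=F-y$. Suppose that $E_c<0$, with $c\in\Delta_\sigma$. Then $y_c>0$, so $\langle y,\sigma^\vee\rangle\geq1$ and $y-\sigma\in\Pi(D)$. Also $(L-E)_c>0$. The other spherical roots have a non positive coefficient at $c$, so $E+\sigma\leq L$. This contradicts the choice of $y$. Thus $E\in\N\Delta$, and Theorem \ref{pieri} applies.

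\begin{proof}[Proof of Theorem \ref{plucker}]
Let $P$ be the class of $\Or_{\bar X}(1)$. It is ample, and for the usual choice of $T$ and $B$ in \cite{CP} its weight is
\begin{equation}\label{weightP}
\omega_P=\frac12\sum_{\alpha>0}(\alpha-\theta\alpha),
\end{equation}
the half sum of the positive restricted roots counted with their multiplicities. So $P\in\mathbb{Q}\Sigma$, and its multiples are balanced. The Pl\"ucker coordinates have no common zero, and all summands of $\HH^0(P)$ other than $V_P$ vanish on the closed orbit. So the span of the Pl\"ucker coordinates contains $V_P$. We prove the stronger statement
\[
V_P\cdot\HH^0(kP)=\HH^0((k+1)P)\qquad(k\geq1).
\]
By Theorem \ref{pieri}, it suffices to show that $F-P\in k\,\conv(W_XP)$ for every $F$ in the polytope
\[
K=\Bigl\{F=(k+1)P-\sum_\sigma n_\sigma\sigma\ :\ n_\sigma\in\R_{\geq0},\ \langle F,\sigma^\vee\rangle\geq0\ \text{ for all }\sigma\Bigr\}.
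\]
As in \cite{CKM}, we check this at the vertices. If $n_\sigma=0$, then $\langle F,\sigma^\vee\rangle>0$. So at a vertex exactly one of the two inequalities attached to each $\sigma$ is an equality. Hence the vertex is $(k+1)P^I$ for a subset $I$ of $\Sigma$, where $P=P^I+P_I$ with $P_I\in\R I$ and $P^I$ orthogonal to $I$.

Let $W_I$ be the group generated by the $r_\sigma$, $\sigma\in I$, and let $w_I$ be its longest element. Then $P^I$ is the average of $W_IP$. The group $W_I$ permutes the positive restricted roots outside $\R I$ and preserves multiplicities. So $P_I$ is the part of \eqref{weightP} coming from the restricted roots in $\R I$, and $w_IP=P^I-P_I$. Finally
\[
(k+1)P^I-P=(k-1)P^I+w_IP\ \in\ k\,\conv(W_XP).\qedhere
\]
\end{proof}

\section{Examples}

\subsection{The case $\g_2$}

Take the involution of maximal rank of $\g_2$, so that $\bar X\subset\Gr(6,\g_2)$. Let $\alpha_1$ be the short simple root. The spherical roots are $\sigma_i=2\alpha_i$, and $P$ has weight $2\rho=5\sigma_1+3\sigma_2$. Therefore
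\[
\HH^0(\Or_{\bar X}(1))\simeq V(2\rho)\oplus V(4\omega_1)\oplus V(2\omega_2)\oplus V(2\omega_1)\oplus\co .
\]
The invariants of the exterior algebra of $\g_2$ have degrees $0$, $3$, $11$ and $14$. So the last summand is not the restriction of a linear form on $\bigwedge^6\g_2$. Although $\bar X$ is a linear section of the grassmannian by \cite{Hi}, it is not linearly normal. In particular Theorem \ref{plucker} fails for $k=0$.

\subsection{The case $\mathfrak{gl}(n+1)\oplus\mathfrak{gl}(n)$}

Let $G=GL(n+1)\times GL(n)$, with $H=GL(n)$ embedded diagonally. This is not a symmetric space. The ring $\co[X]$ is the sum of the modules $V_{a;b}=V(a)\otimes V(b)^*$, over the integer sequences which interlace:
\[
a_1\geq b_1\geq a_2\geq\cdots\geq b_n\geq a_{n+1}.
\]
Here $W_X=W=\mathfrak S_{n+1}\times\mathfrak S_n$, and $\Gamma$ is much smaller than the set of dominant weights. Let $(a;b)$ and $(a';b')$ be two interlacing pairs. Add any rearrangement of $a'$ to $a$, and any rearrangement of $b'$ to $b$. Theorem \ref{main} says that the result occurs in $V_{a;b}V_{a';b'}$ as soon as it interlaces. When the entries of $(a';b')$ are $0$ and $1$, these are all the components.

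\medskip

\textit{Remark}. Statement (ii) of Theorem \ref{main} has no converse. On the wonderful $SL(2)$-variety $\mathbb P^1\times\mathbb P^1$, let $D$ be the class of the diagonal. Then $0\in\Pi(D)$. But $V_D\simeq\mathfrak{sl}(2)$, and $V_DV_D$ is a quotient of $S^2\mathfrak{sl}(2)$, which does not contain $\mathfrak{sl}(2)$.

\end{document}
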